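# A general rule for the correlation of rotovibrational states in N-atomic molecules

Claude

*Autonomous unpublished manuscript*

**Abstract**

The correlation between the states of a linear molecule and those of its bent forms is obtained for any number N of atoms, with arbitrary mass ratios and anharmonic couplings, in the limit of small vibrational amplitudes. Along a generic path the degenerate bending modes are governed by an integrable spin Hamiltonian, from which an explicit rule follows. For a given unstable mode there are exactly $2^{N-3}(N-3)!$ generic rules. An earlier formula for symmetrical four-atomic molecules is corrected.

**PACS**: 33.20.Vq, 33.20.Tp, 02.30.Ik

## 1. Introduction

The spectra of quasi-linear molecules such as HCNO, C₃O₂ and NCNCS can be assigned with the labels of either a linear or a bent molecule. One then needs to know which states correspond when the potential is deformed from one shape to the other. The answer is classical for three atoms [1], and symmetrical four-atomic molecules were treated in [2,3]. Manini and Oss [4] gave explicit formulas for general four-atomic molecules, starting from uncoupled benders attached to two infinitely heavy atoms. They observed that the result may depend on the path, and that the patterns for five or more atoms were mostly unknown.

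Later work has clarified the behaviour of a single bender through quantum monodromy [5] and excited-state phase transitions [6]. Algebraic models are available for two coupled benders [7]. One degenerate vibration coupled to a large-amplitude bend has been treated in C₃O₂ [8], and is analogous to the Renner problem [9]. To our knowledge, none of these approaches gives a rule when several degenerate bends are excited together.

Here we derive such a rule for every N, and determine how it depends on the path. The main point is that the matrix describing the transition has a complete set of conserved operators. These operators are known in the theory of pairing [10,11]. Their role in molecular bending and the resulting correlation rule are the contributions of this work.

Section 2 recalls the known rules and fixes the meaning of correlation. Section 3 states the general rule, derives it, and applies it to five-atomic, non-planar and symmetrical molecules.

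## 2. Correlation for three- and four-atomic molecules

A linear three-atomic molecule has bending labels $v,l$. The bent molecule has a bending label $v_b$ and an axial rotational label $k$. They are related by [1]

$$k=l,\qquad v=2v_b+|l|, \tag{1}$$

because the number of radial nodes is conserved. The total angular momentum $J$ and the stretching labels do not change.

In [4], Eq. (1) is applied to each of two local benders, and the resulting free internal rotation is then hindered. This path is special, since it passes through potentials that do not depend on the dihedral angle. Along a generic path the linear configuration loses stability through one normal mode only, and this is the case we consider.

A correlation diagram always disregards very narrow avoided crossings. To make this precise we keep the masses, the family of potentials and the quantum numbers fixed, and let $\hbar\to0$. This is the usual small-amplitude limit, equivalent to scaling all masses by a large common factor. States are followed along the smooth curves of the limiting diagram. A crossing is therefore passed through when its gap vanishes relative to the level spacing.

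## 3. Correlation for N-atomic molecules

We use mass-weighted normal coordinates of the linear configuration. One bending mode, $\mathbf q=\rho(\cos\theta,\sin\theta)$, is *soft*. Its force constant $\mu$ changes sign and parametrizes the path, and its labels are $v_0,l_0$. The other modes are *stiff*. They are the $N-1$ stretches $Q_s$ and the $n=N-3$ remaining bends $\mathbf Q_j$, which we call *spectators* and label by $v_j,l_j$. The axial angular momentum is $k=l_0+\dots+l_n$.

For small negative $\mu$ the equilibrium is planar, with $\rho=\rho_e$. Each spectator splits into an in-plane and an out-of-plane vibration:

$$\omega_j^{\rm in}-\omega_j^{\rm out}=b_j\rho_e^2+O(\rho_e^4). \tag{2}$$

We call the path *generic* if the following hold at $\mu=0$.

(*i*) The potential, minimized over the stiff coordinates, is $\frac12\mu\rho^2+\frac14\gamma\rho^4+\dots$ with $\gamma>0$.

(*ii*) The stiff frequencies are positive and distinct, and none is twice another or the sum of two others.

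(*iii*) The numbers $|b_j|$ are distinct and non-zero.

Condition (*i*) makes the bent minimum grow continuously out of the linear one. The other two exclude only coincidences. We number the spectators so that $|b_1|>\dots>|b_n|$.

In the bent molecule, let $v_b$ count the quanta of the soft bend. Let $u_j$ and $w_j$ count those in the lower and upper frequency components of spectator $j$. For an integer $x$, put $\langle x\rangle=x$ if $x\ge0$. For negative $x$, put $\langle x\rangle=0$ if $x$ is even and $\langle x\rangle=1$ if $x$ is odd.

**Correlation rule.** *Given a state of the bent molecule, compute*

$$a_{n+1}=|k|,\qquad a_j=w_j+\langle a_{j+1}-u_j\rangle\quad(j=n,\dots,1). \tag{3}$$

*Along any generic path this state correlates with a state of the linear molecule having the same $J$, $k$ and stretching labels, and*

$$v_j=u_j+w_j,\qquad |l_0|=a_1,\qquad v_0=2v_b+a_1. \tag{4}$$

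For $N=3$ this is Eq. (1). In general, each step of (3) selects the smallest integer of the proper parity that is at least $w_j$ and at least $a_{j+1}+w_j-u_j$. By induction, $|l_0|$ is the smallest integer with the parity of $k+\sum v_j$ that is not less than

$$\max\Big\{|k|+\sum_{j=1}^n(w_j-u_j),\ \max_{1\le m\le n}\Big[w_m+\sum_{j<m}(w_j-u_j)\Big]\Big\}. \tag{5}$$

Linear states sharing all the labels in the rule form a multiplet. Its members are mixed by molecule-dependent $l$-type resonances, so we do not assign the individual spectator values $l_j$. Each multiplet receives exactly as many bent states as it has members.

Sections 3.1 and 3.2 reduce the problem to a finite matrix by perturbation theory in $\hbar$. The treatment of that matrix is exact.

### 3.1. Quasi-linear molecules

At fixed $v_j$, a spectator carries a spin $\mathbf S_j$ of magnitude $v_j/2$. We take $2S_j^z=l_j$, and $2S_j^x$ equal to the number of $x$-polarized quanta minus the number of $y$-polarized ones. We write $S^z=\sum_jS_j^z$.

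As will be seen, the whole transition takes place in the interval $-\Lambda\hbar^{1/2}\le\mu\le\Lambda\hbar^{2/3}$, with $\Lambda$ large and fixed. In this interval the low-lying states have

$$\mathbf q=O(\hbar^{1/4}),\qquad \mathbf p=O(\hbar^{5/8}),\qquad \text{stiff variables}=O(\hbar^{1/2}),$$

where $\mathbf p$ is conjugate to $\mathbf q$. The first two bounds are reached at the bent end, where $\rho_e$ and the radial frequency are both of order $\hbar^{1/4}$. The finest level spacing we need is of order $\hbar^{3/2}$, so we discard terms of order $\hbar^{7/4}$.

We start from Watson's complete Hamiltonian for a linear molecule [12]:

$$H=\tfrac12\sum P^2+V+\frac{(J_x-\pi_x)^2+(J_y-\pi_y)^2}{2I'}. \tag{6}$$

Each term of $\pi_x,\pi_y$ is a stretching variable times a bending variable, and is thus $O(\hbar^{3/4})$. At fixed $J$, all terms containing $J_x$ or $J_y$ are therefore $O(\hbar^{7/4})$, and $k$ is conserved to our accuracy.

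Terms of total degree seven or more are also negligible, as are those of degree four or more in the stiff variables. Contact transformations remove all remaining terms that change a stiff quantum number. This is possible by (*ii*): on such terms the commutator with the stiff harmonic Hamiltonian is invertible, while the commutator with $\mathbf p^2/2$ is nilpotent. Their sum is invertible, and stays so for small $\mu$.

The surviving terms are invariant under axial rotations, reflections and time reversal. They are of two kinds.

*Terms without stiff variables* are even in $\mathbf p$. Apart from $\mathbf p^2/2$, those containing $\mathbf p$ are at most of order $\rho^2\mathbf p^2=O(\hbar^{7/4})$. The others depend on $\rho$ alone.

*Terms quadratic in the stiff variables* consist of $\hbar$, a stiff quantum number or spin component, and an even polynomial in $\mathbf q,\mathbf p$. Only the constant and $q^2$ parts of this polynomial matter. The only spin-dependent invariant among them is $\rho^2(S_j^x\cos2\theta+S_j^y\sin2\theta)$.

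Up to a constant and a remainder $O(\hbar^{7/4})$, we obtain

$$H=\tfrac12\mathbf p^2+U(\rho)+\hbar\rho^2\sum_jb_j(S_j^x\cos2\theta+S_j^y\sin2\theta). \tag{7}$$

Here $U=\frac12\mu\rho^2+\frac14\gamma\rho^4+O(\hbar\rho^2+|\mu|\rho^4+\rho^6)$ does not depend on the spins. Twice the last bracket in (7) counts in-plane minus out-of-plane quanta, so the coefficients are those of Eq. (2).

They can be computed from the force field. Let $V$ contain the terms $\alpha_{sj}Q_s\,\mathbf q\cdot\mathbf Q_j$ and $\frac12\beta_j(\mathbf q\cdot\mathbf Q_j)^2$. At order $\rho^2$ only these distinguish the two components, and second-order perturbation theory gives

$$b_j=\frac1{2\omega_j}\Big(\beta_j+\sum_s\frac{\alpha_{sj}^2}{\omega_j^2-\omega_s^2}\Big). \tag{8}$$

On wavefunctions $e^{i\theta(k-2S^z)}f(\rho)$, Eq. (7) becomes

$$H_k=-\frac{\hbar^2}{2\rho}\frac{d}{d\rho}\rho\frac{d}{d\rho}+U(\rho)+\frac{\hbar^2(k-2S^z)^2}{2\rho^2}+\hbar\rho^2\sum_jb_jS_j^x. \tag{9}$$

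Consider first $\mu=\lambda\hbar^{2/3}$ with $\lambda$ bounded. Scaling $\rho$ by $\hbar^{1/3}$ shows that the levels are of order $\hbar^{4/3}$, while the last term is $O(\hbar^{5/3})$. In the limit, $l_0=k-2S^z$ is conserved and (9) is a scalar radial equation. Its eigenvalues are simple and keep their node number $v_b$ for all $\lambda$. For $\lambda\to+\infty$ it becomes harmonic, with $v_0=2v_b+|l_0|$.

It remains to find $|l_0|$ from the labels of the bent molecule.

### 3.2. Bent molecules: one spectator

Now let $\hbar^{2/3}\ll-\mu\le\Lambda\hbar^{1/2}$, so that $\rho_e^2\simeq-\mu/\gamma$ and $\eta=\hbar/\rho_e^3$ is small. The radial states are localized at $\rho_e$, with relative width $O(\eta^{1/2})$ and exponentially small weight near the origin. Their spacing is of order $\hbar\rho_e$.

The last two terms of (9) are $O(\hbar^2/\rho_e^2)$, smaller than this spacing by a factor $O(\eta)$. By degenerate perturbation theory they may be evaluated at $\rho_e$, with an error $o(\hbar^2/\rho_e^2)$. Each radial level thus splits according to $(2\hbar^2/\rho_e^2)K(t)$, where

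$$K(t)=\Big(S^z-\frac k2\Big)^2+t\sum_jc_jS_j^x,\qquad c_j=|b_j|,\qquad t=\frac{\rho_e^4}{2\hbar}. \tag{10}$$

Negative signs of $b_j$ have been removed by rotating the corresponding spins through $\pi$ about $z$. The eigenvalues of $S_j^x$ are then $w_j-v_j/2$.

For $\hbar^{2/3}\ll-\mu\ll\hbar^{1/2}$ we have $t\to0$. The eigenvalues of $K$ are then $l_0^2/4$, matching Section 3.1. For $t\to\infty$ the numbers $u_j,w_j$ of the rigid bent molecule become good. We must therefore follow the eigenvalues of $K(t)$ from $0$ to $\infty$.

For one spectator, (10) describes two vibrations coupled by an axial Coriolis interaction, a situation familiar from bent acetylene [13]. With spin $v/2$ and an integer $a\ge0$, write

$$T(x)=(S^z-a/2)^2+xS^x. \tag{11}$$

For $x>0$ this matrix is tridiagonal with non-zero off-diagonal elements. Its eigenvalues $\tau_0(x)<\dots<\tau_v(x)$ therefore never meet, and $\tau_w(x)=x(w-v/2)+O(1)$ for large $x$.

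At $x=0$, the numbers $2\sqrt{\tau_w}$ are the values $|a-l|$, with $l=-v,-v+2,\dots,v$, in increasing order. Put $u=v-w$. If $a\ge v$, entry $w$ is $a-v+2w=w+a-u$. If $a<v$, the entries with $w\le v-a$, that is $u\ge a$, run $0,2,2,4,4,\dots$ or $1,1,3,3,\dots$. Each is whichever of $w$ and $w+1$ has the parity of $a+v$. The remaining entries are again $w+a-u$. In all cases

$$2\sqrt{\tau_w(0)}=w+\langle a-u\rangle. \tag{12}$$

Changing the sign of $a$ in (11) amounts to a rotation through $\pi$ about $x$ and leaves the spectrum unchanged. This proves the rule for $N=4$. For $v=1$ it reproduces the familiar correlation of the two Renner components of a Π state [9].

### 3.3. Bent molecules: conserved operators

With several spectators the levels of $K(t)$ can cross, and ordering them by energy is not enough. Put $\xi_{jm}=\ln(c_j/c_m)$ and

$$X_{jm}=\frac{S_j^xS_m^x+S_j^yS_m^y+\cosh\xi_{jm}\,S_j^zS_m^z}{\sinh\xi_{jm}},$$

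$$G_j=(S^z-k)S_j^z+\sum_{m\ne j}X_{jm},\qquad R_j=G_j+tc_jS_j^x. \tag{13}$$

The $R_j$ are Hermitian. Since $X_{jm}=-X_{mj}$, we have $K=k^2/4+\sum_jR_j$. For spin 1/2 they are, up to constants, the operators of [11].

*The $R_j$ commute.* For arbitrary spins and any constant $g$, the hyperbolic Richardson–Gaudin operators $gS_j^z+\sum_{m\neq j}X_{jm}$ commute with one another and with $S^z$ [10]. Using this in each eigenspace of $S^z$ gives $[G_j,G_m]=0$. For $m\ne j$, direct calculation gives

$$c_m[S_m^x,G_j]=\frac{i\,(c_mS_m^zS_j^y-c_jS_m^yS_j^z)}{\sinh\xi_{jm}}.$$

The right side is symmetric under $j\leftrightarrow m$. The terms linear in $t$ therefore cancel, and $[R_m,R_j]=0$.

*Their joint spectrum is non-degenerate for $t>0$.* Let $\Omega$ be the state with every $S_j^z$ minimal. The only part of $R_j$ that raises $S^z$ is $\frac12tc_jS_j^+$. For $0\le m_j\le v_j$, the vector $R_1^{m_1}\cdots R_n^{m_n}\Omega$ is thus a non-zero multiple of the basis state with $S_j^z=m_j-v_j/2$, plus states of lower total $S^z$. These vectors form a basis. A degenerate joint eigenspace would contain a non-zero vector orthogonal to $\Omega$. By Hermiticity it would be orthogonal to this whole basis, which is impossible.

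*The correlation depends only on the order of the $c_j$.* By non-degeneracy, the joint eigenstates vary analytically on the convex region $t>0$, $c_1>\dots>c_n>0$. Their energies are the smooth curves of the correlation diagram.

As $t\to\infty$, $R_j/(tc_j)\to S_j^x$. Each joint eigenstate then tends to a state with definite $w_1,\dots,w_n$, and by orthogonality each set of labels occurs once. As $t\to0$, its energy tends to some $l_0^2/4$. Both limits are uniform on compact sets of the $c_j$. The integers $w_j$ and $|l_0|$ attached to a curve are consequently the same throughout the region.

### 3.4. Bent molecules: any number of spectators

We are now free to choose convenient couplings, and take $c_j=\epsilon^{2j}$ with $\epsilon$ small. The device of following Gaudin eigenstates to widely separated parameters is borrowed from [14]. Define

$$Y_j=\frac{k^2}4+\sum_{m\ge j}R_m,\qquad Z_j=\frac k2-\sum_{m\ge j}S_m^z,$$

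so that $Y_1=K$ and $Y_{n+1}=Z_{n+1}^2=k^2/4$.

In $Y_j$, the terms $X_{mr}$ with both indices at least $j$ cancel. For $r<j\le m$ we have $X_{mr}=-S_m^zS_r^z+O(\epsilon^2)$. Hence

$$Y_j=Z_j^2+t\sum_{m\ge j}c_mS_m^x+O(\epsilon^2),\qquad R_j=tc_jS_j^x+O(1). \tag{14}$$

These estimates hold in operator norm, with constants depending only on $k$ and the $v_j$.

Follow one normalized joint eigenstate $\psi(t)$, and let $y_j(t)$ be its eigenvalue for $Y_j$. Choose a small $\delta>0$ first, and then $\epsilon$ sufficiently small in terms of $\delta$. For each $j$ we divide the range of $x=tc_j$ into three parts.

(*a*) *$x\le\delta$.* By (14), $Y_j=Z_j^2+O(\delta)$. The eigenvalues of $Z_j^2$ have the form $a^2/4$ with $a$ a non-negative integer, and differ by at least $1/4$. By continuity, $y_j$ stays within $O(\delta)$ of a single one, which we call $a_j^2/4$. In particular $a_1=|l_0|$ and $a_{n+1}=|k|$. We must show that these integers satisfy (3).

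(*b*) *$\delta\le x\le1/\epsilon$.* Here $tc_m\le\epsilon$ for all $m>j$. Part (*a*) for the index $j+1$, together with (14), gives

$$y_{j+1}=a_{j+1}^2/4+O(\epsilon),\qquad (Z_{j+1}^2-a_{j+1}^2/4)\psi=O(\epsilon).$$

If $\Pi$ projects on $|Z_{j+1}|=a_{j+1}/2$, it follows that $\Pi\psi=\psi+O(\epsilon)$. Moreover,

$$Y_j=(Z_{j+1}-S_j^z)^2+xS_j^x+O(\epsilon).$$

The explicit operator on the right commutes with $\Pi$. On the range of $\Pi$ it is equivalent to a direct sum of copies of (11), with $a=a_{j+1}$ and $v=v_j$. Applying $\Pi$ to $Y_j\psi=y_j\psi$ shows that

$$y_j=\tau_h(x)+O(\epsilon) \tag{15}$$

for some index $h$. The gaps of $T(x)$ are positive and grow at infinity, so they have a positive lower bound on $x\ge\delta$. For small $\epsilon$, the index $h$ is therefore constant over this whole interval.

At $x=\delta$, comparison with (*a*) gives $a_j^2/4=\tau_h(0)+O(\delta)$. Both numbers are multiples of $1/4$, so $a_j^2/4=\tau_h(0)$.

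(*c*) *$x\ge1/\epsilon$.* At $x=1/\epsilon$, Eq. (15) shows that the eigenvalue $y_j-y_{j+1}$ of $R_j$ is $x(h-v_j/2)+O(1)$. From there on $R_j/x=S_j^x+O(\epsilon)$. The eigenvalue of $R_j/x$ thus remains near the same eigenvalue of $S_j^x$ up to $t=\infty$, and $h=w_j$.

We conclude that $a_j^2/4=\tau_{w_j}(0)$, which by (12) is the recursion (3). This completes the derivation of the rule. A recursion of the same form occurs, as a purely combinatorial tensor product rule, in Watanabe's crystals for orthogonal groups [15].

As an example, take a five-atomic molecule with $v_1=1$ and $v_2=2$. The table gives $|l_0|$ for each pair $(w_1,w_2)$.

| | (0,0) | (0,1) | (0,2) | (1,0) | (1,1) | (1,2) |
|---|---|---|---|---|---|---|
| $k=0$ | 1 | 1 | 1 | 1 | 3 | 3 |
| $k=1$ | 0 | 0 | 2 | 2 | 2 | 4 |
| $k=2$ | 1 | 1 | 3 | 1 | 3 | 5 |

For $k=2$ and $c_1>2c_2$, the state (1,0) starts below (0,2) and ends above it. The two curves cross although no molecular symmetry distinguishes them, so the non-crossing rule would not give the limiting diagram.

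### 3.5. Different paths and non-planar molecules

Written in terms of in-plane and out-of-plane quanta, the rule uses only the signs of the $b_j$ and the order of their moduli. There are $2^nn!$ possibilities. All occur, because by (8) each $b_j$ can be adjusted through $\beta_j$ without affecting (*i*) or (*ii*).

All are also different. One in-plane quantum of spectator $j$, at $k=1$, gives $|l_0|=2$ if $b_j>0$ and $|l_0|=0$ if $b_j<0$. Next take $k=0$, with $u_m=2$, $w_j=2$ and no other spectator quanta. This gives $|l_0|=0$ if $|b_m|>|b_j|$, and $|l_0|=2$ otherwise. The correlation therefore determines both the signs and the order. For a given soft mode there are exactly $2^{N-3}(N-3)!$ generic rules.

No assumption on chemical bonding has been made. Further deformation of the planar molecule, for instance to a branched shape, carries the harmonic labels along as long as modes of equal symmetry keep distinct frequencies. A non-planar shape is reached when one non-degenerate out-of-plane mode becomes soft. This is the ordinary symmetric double well, used also in [4]. Its levels $v=2v'$ and $2v'+1$ become the inversion doublet $v'$, with the other labels unchanged. Composing this step with (3) and (4) gives the correlation from linear to non-planar molecules.

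### 3.6. Symmetrical molecules

Consider a molecule ACCA that bends to the cis form through $\nu_5$. The spectator $\nu_4$ splits into the torsion $\nu_T$ and the antisymmetric bend $\nu_a$. Suppose the torsion is the lower, so that $u=v_T$ and $w=v_a$. The soft mode becomes the symmetric bend $\nu_s$.

Inverting (3) and (4) gives $v_s=(v_5-|l_5|)/2$, $v_T=v_4-v_a$ and

$$v_a=\begin{cases}(v_4+|l_5|-|k|)/2, & |l_5|+|k|>v_4,\\ |l_5|\ \text{ or }\ |l_5|-1, & |l_5|+|k|\le v_4.\end{cases} \tag{16}$$

The two values in the second line correspond to the two members of a multiplet. For $l_5=0$ only $v_a=0$ occurs. When $k=0$, the reflection parity $p=(-1)^{v_T}$ selects $v_a=|l_5|-(1-p)/2$. The lowest Σ states correlate as follows.

| *linear molecule* | *Eq. (16)* | *Eq. (13) of* [4] |
|---|---|---|
| $(0^02^0)^+_g$ | $\nu_s$ | $\nu_s$ |
| $(1^11^{-1})^+_u$ | $\nu_a$ | $\nu_a$ |
| $(1^11^{-1})^-_u$ | $\nu_T$ | $\nu_T$ |
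| $(2^00^0)^+_g$ | $2\nu_T$ | $2\nu_T$ |
| $(2^22^{-2})^-_g$ | $\nu_T+\nu_a$ | $3\nu_T$ |

The first four rows are the established results [2,4], and Eq. (16) agrees with [4] for every $\Sigma^+$ state. For $\Sigma^-$ states the formula of [4] cannot hold in general. It sends the third and fifth rows to levels of the same species $A_2$. At $J=0$ these two linear states have equal parity and opposite $g/u$ character, hence opposite symmetry under the interchange of equivalent nuclei. They must reach different species, as they do under (16).

## 4. Conclusions

Equations (3) and (4) extend the explicit correlation of linear and bent molecules from four atoms to any number, without assuming heavy central atoms or uncoupled modes. The only information needed from the force field is the sign and order of the spectator splittings, which Eq. (8) provides.

The rule is asymptotic. In a real molecule the crossings of the limiting diagram are narrowly avoided, and strong Fermi resonances require separate treatment. The rule does not order the members of an $l$-resonance multiplet. Nor does it cover special paths such as the free internal rotation of [4], which can lead to a different correlation.

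## References

1. Herzberg, G.: Molecular Spectra and Molecular Structure III, p. 121. New York: Van Nostrand 1966
2. Yamada, K., Nakagawa, T., Kuchitsu, K.: J. Mol. Spectrosc. **51**, 399 (1974)
3. Winnewisser, B.P.: in Molecular Spectroscopy: Modern Research III, p. 321 (1985)
4. Manini, N., Oss, S.: arXiv:cond-mat/9409014 (1994)
5. Winnewisser, M., Winnewisser, B.P., Medvedev, I.R., De Lucia, F.C., Ross, S.C., Bates, L.M.: J. Mol. Struct. **798**, 1 (2006)
6. Khalouf-Rivera, J., Pérez-Bernal, F., Carvajal, M.: J. Quant. Spectrosc. Radiat. Transfer **261**, 107436 (2021)
7. Larese, D., Caprio, M.A., Pérez-Bernal, F., Iachello, F.: J. Chem. Phys. **140**, 014304 (2014)
8. Jensen, P.: J. Mol. Spectrosc. **104**, 59 (1984)
9. Renner, R.: Z. Phys. **92**, 172 (1934); Jungen, Ch., Merer, A.J.: Mol. Phys. **40**, 1 (1980)
10. Gaudin, M.: J. Physique **37**, 1087 (1976); Dukelsky, J., Pittel, S., Sierra, G.: Rev. Mod. Phys. **76**, 643 (2004)
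11. Lukyanenko, I., Isaac, P.S., Links, J.: arXiv:1507.04068 (2015)
12. Watson, J.K.G.: Mol. Phys. **19**, 465 (1970)
13. Merer, A.J., Yamakita, N., Tsuchiya, S., Steeves, A.H., Bechtel, H.A., Field, R.W.: J. Chem. Phys. **129**, 054304 (2008)
14. Halacheva, I., Kamnitzer, J., Rybnikov, L., Weekes, A.: arXiv:1708.05105 (2017)
15. Watanabe, H.: J. Algebraic Combin. **58**, 183 (2023)
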